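\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

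\begin{document}
\title{Cube sums of form $mp$ and $3p_1\cdots p_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be any positive integer. We prove that the curve $x^3+y^3=mp$ has $3^\infty$-Selmer corank one for at least $61\%$ of the primes $p$ for which its root number is $-1$. For products $n$ of a fixed number $r\geq 2j+1$ of primes congruent to $2,5$ modulo $9$, we prove that the $3^{j+1}$-Selmer groups of $x^3+y^3=3n$ and of $x^3+y^3=3n^2$ follow exactly the law given by a random alternating $r\times r$ matrix. Combined with the recently announced $3$-converse theorem, this shows that $mp$ and $mp^2$ are both cube sums for at least $1/27$ of all primes $p$, and that for $r=2j+1$ the number $3n$ is a cube sum outside a proportion $\frac65\,27^{-j}$ of such $n$. When the odd number $r$ is not fixed, the exceptions have relative density zero.
\end{abstract}

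\maketitle
\tableofcontents

\section{Introduction}
We say that a positive integer $D$ is a cube sum if $D=a^3+b^3$ for some $a,b\in\BQ^\times$. Unless $D$ is a cube or twice a cube, this happens exactly when the elliptic curve
\[E_D:\ x^3+y^3=Dz^3\]
has positive rank over $\BQ$. Write $\epsilon(D)$ for the root number of $E_D$ and $s(D)$ for the $\BZ_3$-corank of $\Sel_{3^\infty}(E_D/\BQ)$. The rank is at most $s(D)$, and $\epsilon(D)=(-1)^{s(D)}$ by the parity theorem \cite{DD}. Every $D$ with $\epsilon(D)=-1$ is expected to be a cube sum.

Heegner points have confirmed this for several families $mp$ and $mp^2$, with $p$ prime and $m$ small. Satg\'e \cite{Sat} treated families with $m=2$. Shu, Song and Yin \cite{SSY} proved that one of $3p$ and $3p^2$ is a cube sum for odd $p\equiv 2,5\bmod 9$, and Shu and Yin \cite{SY} proved that both are. The case $m=1$ is Sylvester's conjecture, now a theorem of Yin and of Burungale and Tian, see \cite{BT1}. More recently OpenAI \cite[Theorem 1.1]{OA} announced that an elliptic curve over $\BQ$ whose $\ell^\infty$-Selmer corank is $0$ or $1$, for some prime $\ell$, has that number as its rank and its analytic rank; see \cite{BT2} for an exposition. In particular,
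\begin{equation}\label{converse}
s(D)=1\quad\Longrightarrow\quad D\textrm{ is a cube sum}.
\end{equation}
This settles every family in which descent by $3$-isogenies gives $s(D)=1$, for example $3p$ and $3p^2$ with $p\equiv 2\bmod 3$.

That descent is of no help once $D$ has several prime factors congruent to $2$ modulo $3$, because each of them enlarges the isogeny Selmer group. For arbitrary $m$, Jha, Majumdar and Sury \cite{JMS} obtained infinitely many primes $p$ with $mp$ a cube sum. Their primes are values of binary cubic forms and have density zero. Alp\"oge, Bhargava and Shnidman \cite{ABS} found the average size of $\Sel_2(E_D)$, and Koymans and Smith \cite{KS} found the distribution of the $3$-Selmer ranks. In both works $D$ runs over all integers, so they give no information on the thin families considered here.

In this paper we extend the theorem on $3p$ and $3p^2$ in two ways: we replace $3$ by an arbitrary integer, and we replace $p$ by a product of primes. \emph{The preprint \cite{OA} enters only through \eqref{converse}, which is used whenever we assert that a number is a cube sum.} All statements about Selmer groups, and about numbers that are not cube sums, are independent of it.

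Put $\alpha=\prod_{i\geq1}(1-3^{1-2i})=0.6390\ldots$, and let $e\in\{1,2\}$ throughout. For a prime $p\nmid 3m$, the sign $\epsilon(mp^e)$ depends on $p$ only modulo $9$. Our first main result is the following.

\begin{thm}\label{main1}
Let $m$ be any positive integer, and fix a class of primes $p$ modulo $9$ in which $\epsilon(mp^e)=-1$. Then $s(mp^e)=1$, and so $mp^e$ is a cube sum, for a set of primes of lower relative density at least $\frac32\alpha^2=0.612\ldots$ in this class. If the class is $2$ or $5$ and $m$ has no prime factor congruent to $1$ modulo $3$, the bound improves to $\frac32\alpha=0.958\ldots$.
\end{thm}

\begin{coro}\label{both}
For every positive integer $m$, the primes $p$ such that $mp$ is a cube sum have lower density greater than $3/10$. The primes $p$ such that both $mp$ and $mp^2$ are cube sums have lower density greater than $1/27$.
\end{coro}

Next let $\CP$ be the set of primes in a nonempty union of reduced residue classes to some modulus, and assume that all of them are congruent to $2$ modulo $3$. The main example is $\CP=\{p\equiv2,5\bmod 9\}$. Let $\CN$ be the set of squarefree products of primes of $\CP$, and let $\CN_r$ consist of those with exactly $r$ prime factors. These sets are ordered by size. For $n\in\CN_r$ we have $\epsilon(3n^e)=(-1)^r$.

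\begin{thm}\label{main2}
Let $j\geq 1$.
\begin{itemize}
\item[1.] Outside a subset of $\CN_{2j+1}$ of upper relative density at most $\frac65\,27^{-j}$, we have $s(3n^e)=1$, and so $3n^e$ is a cube sum.
\item[2.] Outside a subset of $\CN_{2j+2}$ of upper relative density at most $2\cdot3^{-j}$, we have $s(3n^e)=0$, and so $3n^e$ is not a cube sum.
\item[3.] Outside a subset of $\CN$ of relative density zero, we have $s(3n)\leq 1$ and $s(3n^2)\leq1$. For these $n$, both $3n$ and $3n^2$ are cube sums if $n\equiv2\bmod 3$, and neither is if $n\equiv 1\bmod 3$.
\end{itemize}
\end{thm}

The first two assertions come from an exact law. It has the shape of the model of \cite{BKLPR}, but the matrix has finite size, equal to the number of primes.

\begin{thm}\label{law}
Let $r\geq 2j+1$. As $n$ runs over $\CN_r$, the group $\Sel_{3^{j+1}}(E_{3n^e}/\BQ)$ has a limiting distribution. It is the distribution of the kernel of $3A$ on $(\BZ/3^{j+1}\BZ)^r$, where $A$ is a uniformly random alternating $r\times r$ matrix.
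\end{thm}

One expects density one in Theorem \ref{main1}, and density zero for the exceptions in each $\CN_r$. We do not prove this. Beyond the range of Theorem \ref{law}, our formula for the Cassels--Tate pairing involves symbols in which a varying prime is repeated. They resemble the spins of \cite{FIMR}, and we cannot control them.

Theorem \ref{main1} is proved in Section 3. There we construct a governing field for the first Cassels--Tate pairing, as Smith \cite{Sm1} did for quadratic twists; for cubic twists this pairing is studied through R\'edei symbols in \cite{KS}. For the higher pairings we use Smith's idea \cite{Sm2} that an alternating sum of pairings over a cube of twists is a Frobenius symbol. We carry it out by means of Milnor numbers of primes, in the sense of Morishita \cite{Mor,AMM}, and box norms \cite{Gow}. In Section 4 we prove that certain combinations of top Milnor numbers remain equidistributed when all Milnor numbers that omit one of the variables are fixed. In Section 5 we identify the pairings with such combinations. For fixed $r$ no genericity assumption on the Selmer elements is needed, and this is why the law is exact.

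\section{Selmer Groups}
\subsection{The first descent}
Let $\omega=e^{2\pi i/3}$, $K=\BQ(\omega)$, $R=\BZ_3[\omega]$ and $\lambda=\omega^2-\omega$. Thus $\lambda^2=-3$, $\ov\lambda=-\lambda$ and $\omega\equiv1+\lambda\bmod\lambda^2$. Let $c$ be complex conjugation. If $c$ acts on a module, its eigenspaces are marked by $\pm$. We identify $a\in K^\times/K^{\times3}$ with the character $\kappa_a:G_K\to\BF_3$ defined by $g(\sqrt[3]a)=\omega^{\kappa_a(g)}\sqrt[3]a$, and likewise locally. Note that $\kappa_a(cgc)=-\kappa_{\ov a}(g)$.

For a finite place $v$ of $K$, let $\inv_v:H^2(K_v,\BF_3)\simeq\BF_3$ be the invariant map, and put $\langle\chi,\chi'\rangle_v=\inv_v(\chi\cup\chi')$. This pairing is perfect and alternating. We choose the global sign so that $\langle\chi,a\rangle_v=\chi(\Frob_v)v(a)$ for unramified $\chi$. The invariants of a global class add up to zero. Let $S\ni\lambda$ be a finite set of primes of $K$, and let $G_S$ be the Galois group of the maximal extension unramified outside $S$. Since $K$ has class number one,
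\begin{equation}\label{inj}
H^2(G_S,\BF_3)\longrightarrow\bigoplus_{v\in S,\ v\neq\lambda}H^2(K_v,\BF_3)\quad\textrm{is injective.}
\end{equation}

Let $D$ be a positive integer which is not a cube. The $3$-adic Tate module $T$ of $E_D$ is free of rank one over $R$. With a suitable normalization of the complex multiplication, $G_K$ acts on it by
\[\rho_D=\rho_1\,\omega^{\kappa_D}.\]
Here $\rho_1$ is unramified outside $\lambda$, and $\rho_1\equiv1\bmod 3$ because $E_1[3]\subset E_1(K)$. We identify $T$ with $R$ and $E_D[\lambda^\nu]$ with $T/\lambda^\nu$.

A \emph{Kummer cocycle} at $v$ is a cocycle $G_{K_v}\to T$ whose class comes from the $3$-adic completion of $E_D(K_v)$. This notion depends only on the class of $D$ in $K_v^\times/K_v^{\times3}$, and for $v\neq\lambda$ every cocycle is Kummer. A \emph{Selmer cocycle} modulo $\lambda^\nu$ is a cocycle $G_K\to T/\lambda^\nu$ which is everywhere locally the reduction of a Kummer cocycle. For $\nu=1$ these form a group $\Sel_\lambda\subset K^\times/K^{\times3}$, cut out by local conditions $\CL_v\subset K_v^\times/K_v^{\times3}$. By Tate duality each $\CL_v$ is its own orthogonal complement.

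The cocycle $(\rho_D-1)/\lambda$ comes from a generator of $E_D(K)[3^\infty]=E_D[\lambda]$ and reduces to $\kappa_D$. So $D\in\CL_v$ for all $v$. For $v\neq\lambda$, the group $\CL_v$ is generated by $D$ if $3\nmid v(D)$, and consists of the unit classes otherwise. Put $\CS=\Sel_{3^\infty}(E_D/K)$, so that $\CS^+=\Sel_{3^\infty}(E_D/\BQ)$, and put
\[V=\CS[\lambda]=\Sel_\lambda/\langle D\rangle.\]
Since $E_D[\lambda]\simeq\mu_3$ over $\BQ$, the action of $c$ on $V$ is induced by conjugation on $K^\times$.

\begin{lem}\label{first}
Let $D=3n^e$ with $n\in\CN_r$. Then $\Sel_\lambda$ is generated by $3$ and the primes dividing $n$. In particular $V=V^+$ has dimension $r$.
\end{lem}
\begin{proof}
Over $\BQ$ the isogeny $\lambda$ maps $E_D$ to the curve $y^2+Dy=x^3$, on which the descent map is the function $y$. We have $D\equiv\pm3\bmod9$, and for $y=\pm2$ with the same sign, $y(y+D)\equiv1\bmod 9$ is a cube in $\BQ_3$. So $\CL_\lambda$ contains $2$ and $D$. As it has dimension $2$, it equals $\BQ_3^\times/\BQ_3^{\times3}$. For $q\mid n$ the units of $\BZ_q$ are cubes, so $\CL_q=\BQ_q^\times/\BQ_q^{\times3}$. Finally, $\CO_K[1/D]^\times$ is generated modulo cubes by $\omega$, $3$ and the $q\mid n$, and $\omega\notin\CL_\lambda$.
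\end{proof}

\subsection{The Cassels--Tate pairings}
The Cassels--Tate pairing on $\CS$ is alternating, and its kernel is the maximal divisible subgroup \cite{Cas}. By functoriality it is invariant under $c$, and $\lambda$ is adjoint to $-\lambda$. For $\nu\geq1$ put $V_\nu=V\cap\lambda^{\nu-1}\CS$. For $u,w\in V_\nu$, write $u=\lambda^{\nu-1}u'$ and let $B_\nu(u,w)\in\BF_3$ be the pairing of $u'$ with $w$. Then $B_\nu$ is a bilinear form on $V_\nu$ with kernel $V_{\nu+1}$, and
\begin{equation}\label{sym}
B_\nu(w,u)=(-1)^\nu B_\nu(u,w),\qquad B_\nu(\ov u,\ov w)=(-1)^{\nu-1}B_\nu(u,w).
\end{equation}

We compute it by Cassels' recipe, see \cite[I.6]{Mil} and, for general isogenies, \cite{MS}. Let $f:G_K\to T/\lambda^{\nu+1}$ be a cocycle which lifts $\kappa_u$ and is a Selmer cocycle modulo $\lambda^\nu$. Choose Kummer cocycles $f_v$ with $f\equiv f_v\bmod\lambda^\nu$ on $G_{K_v}$. After normalizing the sign of $B_\nu$, we have
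\begin{equation}\label{CT}
B_\nu(u,w)=\sum_v\left\langle\lambda^{-\nu}(f-f_v),w\right\rangle_v.
\end{equation}

\begin{lem}\label{structure}
For every $\nu$ we have $s(D)\leq\dim V_\nu$ and $s(D)\equiv\dim V_\nu\bmod2$. If $V=V^+$, then $V_{2i}=V_{2i+1}$ for $i\geq 1$, and $V_{2i+1}=\CS^+[3]\cap3^i\CS^+$ for $i\geq0$.
\end{lem}
\begin{proof}
Multiplication by $\lambda$ maps $\CS^\pm$ to $\CS^\mp$ with finite kernel, so $\dim V_\nu=s(D)$ for large $\nu$. By \eqref{sym}, $B_\nu$ is alternating for odd $\nu$, and vanishes on each of $V_\nu^+$ and $V_\nu^-$ for even $\nu$. In both cases its rank is even, which proves the first assertion.

Suppose $V=V^+$. Then $B_\nu=0$ for even $\nu$. Also $\lambda$ maps $\CS^+[3]$ into $V^-=0$, so $\CS^+[3]=V$, and $V\cap3^i\CS=V\cap3^i\CS^+$.
\end{proof}

\subsection{Random alternating forms}
Let $\alpha_d$ be the probability that a uniformly random alternating form on $\BF_3^d$ has kernel of dimension at most one. The classical count of such forms gives
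\begin{equation}\label{alpha}
\alpha_{2d}=\prod_{i=1}^d(1-3^{1-2i})\geq\alpha,\qquad \alpha_{2d-1}=\tfrac32\alpha_{2d}\geq\tfrac32\alpha.
\end{equation}
By the \emph{kernel chain} we mean the Markov chain $d_0,d_1,\ldots$ in which $d_{i+1}$ is the dimension of the kernel of a uniformly random alternating form on $\BF_3^{d_i}$.

\begin{lem}\label{chain}
For $j\geq1$ and any $d_0$, the probability that $d_j\geq2$ is at most $2\cdot3^{-j}$. If $d_0$ is odd, it is at most $\frac65\,27^{-j}$.
\end{lem}
\begin{proof}
There are $g(d)=(3^d-1)(3^{d-1}-1)/16$ planes in $\BF_3^d$, and each lies in the kernel with probability $3^{3-2d}$. So the mean of $g(d_{i+1})$ given $d_i$ is $3^{3-2d_i}g(d_i)$. This is at most $9/16$ and at most $g(d_i)/3$, and it is at most $g(d_i)/27$ if $d_i$ is odd. Hence the mean of $g(d_j)$ is at most $\frac9{16}3^{1-j}$, and at most $\frac9{16}27^{1-j}$ in the odd case. Now use $g(2)=1$ and $g(3)=13$.
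\end{proof}

\section{Twists by One Prime}
\subsection{A governing field}
In this section $m$ is cube-free, which is no loss, and $D=mp^e$ with $p\nmid3m$. Let $U$ be $\CO_K[1/3m]^\times$ modulo cubes, and put $H=K(\sqrt[3]U)$. The subfield $K(\sqrt[3]{U^-})$ contains every cyclic cubic field unramified outside $3m$. So the Frobenius of $p$ in this subfield determines $p\bmod9$, the class of $p$ in $K_v^\times/K_v^{\times3}$ for all $v\mid3m$, and hence $\CL_v$ for these $v$. Put
\[W=\Sel_\lambda\cap U=\{u\in U:\ u\in\CL_v\textrm{ for }v\mid3m,\quad u\in K_v^{\times3}\textrm{ for }v\mid p\}.\]
This group embeds in $V$, and it depends only on the Frobenius class of $p$ in $\Gal(H/\BQ)$.

\begin{prop}\label{governing}
Let $p$ run over the primes with a given Frobenius class in $\Gal(H/\BQ)$. Then the restrictions of $B_1$ to $W^+$ and $W^-$ are equidistributed among all pairs of alternating forms on these spaces.
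\end{prop}
\begin{proof}
Let $u,w\in W$. Since the $\CL_v$ are isotropic, \eqref{inj} gives a function $\eta_{u,w}:G_K\to\BF_3$, unramified outside $3m$, with $d\eta_{u,w}=-\kappa_u\cup\kappa_w$. Equivalently,
\begin{equation}\label{heis}
g\longmapsto\begin{pmatrix}1&\kappa_u(g)&\eta_{u,w}(g)\\0&1&\kappa_w(g)\\0&0&1\end{pmatrix}
\end{equation}
is a homomorphism. We claim that
\begin{equation}\label{govern}
B_1(u,w)-e\sum_{v\mid p}\eta_{u,w}(\Frob_v)\quad\textrm{is independent of $p$.}
\end{equation}

Let $p'$ be another prime in the class, let $D'=mp'^e$, and let $B_1'$ be its pairing. The obstruction to lifting $\kappa_u$ to $T/\lambda^2$ is $\kappa_D\cup\kappa_u$, which vanishes locally. By \eqref{inj} there is a lift $f$ unramified outside $3D$. Let $f'$ be such a lift for $D'$. Put $\beta=(f-f')/\lambda$ and $\chi=\kappa_{D/D'}$. The cocycle relations give $d\beta=-\chi\cup\kappa_u$, so
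\[\beta\cup\kappa_w+\chi\cup\eta_{u,w}\]
is a $2$-cocycle, unramified outside $3mpp'$. At $v\mid3m$ the character $\chi$ is trivial, and the invariant is $\langle\beta,w\rangle_v$. At $v\mid pp'$ the character $\kappa_w$ is trivial, and the invariant is $-v(D/D')\eta_{u,w}(\Frob_v)$. In \eqref{CT} only the places $v\mid3m$ contribute, and we may use the same $f_v$ for $D$ and $D'$. Hence
\[B_1(u,w)-B_1'(u,w)=\sum_{v\mid3m}\langle\beta,w\rangle_v=\sum_{v\mid pp'}v(D/D')\,\eta_{u,w}(\Frob_v),\]
which proves \eqref{govern}.

Now let $\xi=\sum u\wedge w$ be a nonzero element of $\wedge^2W^+\oplus\wedge^2W^-$, where $u$ and $w$ have the same sign in each term. It suffices to show that $B_1(\xi)$ is equidistributed in $\BF_3$. Put $\eta=\sum\eta_{u,w}$. Let $H'$ be the Galois closure over $\BQ$ of the compositum of $H$ and the fields cut out by the homomorphisms \eqref{heis}. Commutators are central in $\Gal(H'/K)$, and
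\[\eta([g,g'])=\sum\left(\kappa_u(g)\kappa_w(g')-\kappa_u(g')\kappa_w(g)\right).\]
This is nonzero for some $g,g'$ because $\xi\neq0$, and it is unchanged when $g$ and $g'$ are conjugated by $c$. So $\gamma=[g,g']\cdot c[g,g']c$ is central in $\Gal(H'/\BQ)$, acts trivially on $H$, and has $\eta(\gamma)\neq0$.

Let $\phi\in\Gal(H'/\BQ)$ be a Frobenius of $p$. The sum $\sum_{v\mid p}\eta(\Frob_v)$ equals $\eta(\phi^2)$ if $p$ is inert in $K$, and $\eta(\phi)+\eta(c\phi c)$ if $p$ is split. Replacing $\phi$ by $\phi\gamma$ adds $2\eta(\gamma)$ in both cases. The Chebotarev density theorem completes the proof.
\end{proof}

\subsection{Cube sums of form $mp$ and $mp^2$}
\begin{proof}[Proof of Theorem \ref{main1}]
By the parity theorem and Lemma \ref{structure}, $\dim V$ is odd. By \eqref{sym}, $V^+$ and $V^-$ are orthogonal for $B_1$. Call $p$ good if $B_1$ has kernel of dimension at most one on each of them. For good $p$ we have $\dim V_2=1$, and so $s(D)=1$.

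An element of $\Sel_\lambda^+$ becomes a unit at $p$ after multiplication by a power of $D$. Hence $V^+=W^+$. If $p$ is inert, then also $V^-=W^-$. In that case Proposition \ref{governing} and \eqref{alpha} show that $p$ is good with probability at least $\frac32\alpha^2$. If moreover $p\equiv2,5\bmod9$ and $m$ has no split prime factor, then $U^-=\langle\omega\rangle$ and $\omega$ is not a cube in $K_p$. Then $V^-=0$, and the probability is at least $\frac32\alpha$.

Now let $p=v\ov v$ be split, so that $W^-$ has codimension at most one in $V^-$. Fix the Frobenius of $p$ in $K(\sqrt[3]{U^-})$. This fixes the group
\[Y=\{a\in U^+:\ a\textrm{ satisfies the local conditions at the places dividing }3m\}.\]
Put $d=\dim Y$. Then $V^+$ is the kernel of the linear form $\psi(a)=\kappa_a(\Frob_v)$ on $Y$. Since $\Gal(H/K)=\Hom(U^+,\BF_3)\times\Hom(U^-,\BF_3)$, this form is zero with probability $3^{-d}$. For $a\in Y$ and $w\in\Sel_\lambda^-$, the product formula gives
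\[0=\langle a,w\rangle_v+\langle a,w\rangle_{\ov v}=2\psi(a)v(w).\]
So $V^-=W^-$ whenever $\psi\neq0$.

If $d$ is odd, we count only the primes with $\psi\neq0$. Then $p$ is good with probability at least
\[(1-3^{-d})\alpha_{d-1}\cdot\tfrac32\alpha=\tfrac32\alpha\,\alpha_{d+1}\geq\tfrac32\alpha^2.\]
Let $d$ be even. If $\psi=0$, then $\dim V^-$ is odd. If $B_1$ has kernel of dimension at most one on $W^-$, the same then holds on $V^-$: either $W^-=V^-$, or $W^-$ is a nondegenerate hyperplane. So $p$ is good with probability at least
\[(1-3^{-d})\cdot\tfrac32\alpha_d\cdot\alpha+3^{-d}\alpha_d\cdot\alpha=\tfrac32\alpha\,\alpha_{d+2}\geq\tfrac32\alpha^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{both}]
Let $D$ be cube-free, with $t$ prime factors congruent to $2$ modulo $3$. By \cite{Liv}, $\epsilon(D)=(-1)^t$ if $D\equiv\pm1,\pm3\bmod9$, and $\epsilon(D)=-(-1)^t$ otherwise. So $\epsilon(mp)$ takes opposite values on opposite classes modulo $9$, and Theorem \ref{main1} gives the lower density $\frac34\alpha^2>\frac3{10}$. On one of the classes $\pm1$ we have $\epsilon(mp)=\epsilon(mp^2)=-1$. That class contributes a lower density of at least $\frac16(3\alpha^2-1)>\frac1{27}$ to the second assertion.
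\end{proof}

\section{Milnor Numbers}
\subsection{A presentation of the Galois group}
Let $N$ be large, and let $Q$ be the set of primes $q\equiv2\bmod3$ up to $2N$. Let $G$ be the Galois group of the maximal pro-$3$ extension of $K$ unramified outside $3$ and $Q$. Over $\BQ$ this extension has group $G\rtimes\langle c\rangle$. The characters $\kappa_a$ with $a\in\{\omega,3\}\cup Q$ form a basis of $H^1(G,\BF_3)$.

For $q\in Q$, choose a place above $q$ and a Frobenius element $\phi_q\in G\rtimes\langle c\rangle$. The closed subgroup generated by $\phi_q$ contains an involution. By Sylow's theorem we can choose the place so that this involution is $c$. Put $\sigma_q=\phi_q^2$, and let $\tau_q$ generate the inertia group, with $\kappa_q(\tau_q)=1$. Then $c$ commutes with $\sigma_q$, and it inverts $\tau_q$ because $q\equiv-1\bmod3$. Complete the $\tau_q$ to a system $(\tau_a)$ dual to $(\kappa_a)$. Since $c$ has order prime to $3$, we may assume that it inverts $\tau_3$ and commutes with $\tau_\omega$.

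Let $F$ be the free pro-$3$ group on the $\tau_a$, with the same action of $c$. Again by coprimality, we can lift each $\sigma_q$ to an element of $F$ fixed by $c$, still written $\sigma_q$. The maximal pro-$3$ quotient of $G_{K_q}$ has two generators and the single relator
\[r_q=\sigma_q\tau_q\sigma_q^{-1}\tau_q^{-q^2}.\]
By \eqref{inj}, $H^2(G,\BF_3)$ injects into $\bigoplus_{q\in Q}H^2(K_q,\BF_3)$. Therefore the $r_q$ generate the kernel of $F\to G$ as a closed normal subgroup \cite[Chapters 6 and 11]{Koch}.

The maximal pro-$3$ quotient of $G_{K_\lambda}$ has a minimal system of four generators $\gamma_1,\ldots,\gamma_4$. We use the same letters for lifts to $F$ of their images in $G$. For $w\in K_\lambda^\times$ define $\beta_t(w)\in\BF_3$ by
\[\langle\chi,w\rangle_\lambda=\sum_{t=1}^4\beta_t(w)\chi(\gamma_t)\qquad\textrm{for all }\chi\in H^1(K_\lambda,\BF_3).\]

The Magnus embedding sends $F$ into the noncommutative power series ring $\BZ_3\langle\langle X_a\rangle\rangle$ by $\tau_a\mapsto1+X_a$. For a word $I=a_1\cdots a_s$ and $g\in F$, the \emph{Milnor number} $\mu(I;g)$ is the coefficient of $X_I=X_{a_1}\cdots X_{a_s}$ in the image of $g$. These numbers depend on the choices above, which are now fixed.

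\begin{lem}\label{basic}
Let $q\in Q$.
\begin{itemize}
\item[1.] If $I$ has odd length and its letters are distinct and different from $\omega$, then $\mu(I;\sigma_q)=0$.
\item[2.] Consider a homomorphism from $G$ to a finite $3$-group and a central extension of that group by $\BF_3$. The invariant at $q$ of the resulting class in $H^2(G,\BF_3)$ is obtained by evaluating the word $r_q$ on any lifts of the images of $\sigma_q$ and $\tau_q$.
\end{itemize}
\end{lem}
\begin{proof}
Modulo $X_\omega$ and the monomials with a repeated letter, $c$ acts by $X_a\mapsto-X_a$. It fixes $\sigma_q$, and the first assertion follows.

In the second assertion both quantities are linear forms on the one-dimensional $H^2$ of the local pro-$3$ group. On a cup product $\chi\cup\chi'$, which is the class of a Heisenberg extension, both are equal to $\chi(\sigma_q)\chi'(\tau_q)-\chi(\tau_q)\chi'(\sigma_q)$.
\end{proof}

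\subsection{Boxes, cells and a reciprocity law}\label{boxes}
Put $L=\log\log N$ and fix $\delta>0$. The intervals $(\exp(s/\log N),\exp((s+1)/\log N)]$ with $s\in\BZ$ are called \emph{short}. A \emph{box} is a set of integers
\[n=n_0\prod_ix_i,\qquad x_i\in\Omega_i,\]
of the following kind. The $\Omega_i$ are the sets of primes of $\CP$ in distinct short intervals contained in $[\exp((\log N)^\delta),2N]$. The number $n_0\in\CN$ is fixed and has no prime factor in these intervals. The integers $n$ have at most $L$ prime factors.

An index $i$ \emph{dominates} a prime $q$ if $\log x\geq(\log N)^\delta\log q$ for all $x$ in its interval. It dominates an index $i'$ if it dominates all of $\Omega_{i'}$. Averages are written $\BE$.

Fix an even integer $k\geq2$. A quantity is \emph{negligible} if it is $O(\exp(-\vartheta(\log N)^{\delta/2}))$, where $\vartheta>0$ and the implied constant depend only on $k$, $\delta$ and $\CP$. For example, $1/|\Omega_i|$ is negligible. Fixed positive powers of a negligible quantity are negligible, and so is its product with $\exp(L^{O(1)})$.

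For the rest of this section we fix a box and a set of its indices, labelled $J=\{0,\ldots,l\}$, and we freeze the $x_i$ with $i\notin J$. We work in one of two cases:
\begin{itemize}
\item[(a)] $l=k$;
\item[(b)] $l=k-1$, and we are given a positive integer $w$, not a cube, whose prime factors divide $3n_0$.
\end{itemize}
Put $\Omega=\prod_{i\in J}\Omega_i$. For $x,x'\in\Omega$ and $S\subset J$, let $x^S$ be obtained from $x$ by replacing $x_i$ with $x_i'$ for $i\in S$. For a function $u$ on $\Omega$ and $J'\subset J$, put
\[\Delta_{J'}u=\sum_{S\subset J'}(-1)^{|S|}u(x^S),\qquad\Delta=\Delta_J.\]

Consider the numbers $\mu(I;g)\bmod3^k$, where $I$ is a word of length at most $k$ in $\omega$, $3$ and the primes dividing $n$, and $g$ is some $\gamma_t$ or some $\sigma_q$ with $q\mid n$. Letting the letters $x_i$ vary, we view each of them as a function on $\Omega$. Call it \emph{minor} if some $x_i$ with $i\in J$ occurs neither in $I$ nor as $q$. A \emph{cell} is a common level set of all the minor functions and of the functions $\rho_1(\sigma_{x_i})\bmod3^k$. There are at most $\exp(L^{O(1)})$ cells. Each condition defining a cell is independent of at least one coordinate.

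Let $\BA$ be the quotient of $\BF_3\langle X_0,\ldots,X_k\rangle$ by the monomials with a repeated letter. For $x\in\Omega$ define $\theta_x:F\to\BA^\times$ as follows. It sends $\tau_{x_i}$ to $1+X_i$ for $i\in J$. In case (b) it sends $\tau_a$ to $1+v_a(w)X_k$ for each prime $a\mid w$, where $v_a$ is the valuation on $\BQ$. All other generators go to $1$.

Let $M(I;g)$ be the coefficient of $X_I$ in $\theta_x(g)$. It is the Milnor number modulo $3$ obtained by substituting $x_i$ for each letter $i\in J$; in case (b) the letter $k$ is replaced by $a$ and one sums over $a$ with weights $v_a(w)$. For a letter $b\in\{0,\ldots,k\}$ and an ordering $I$ of the other $k$ letters, define a function on $\Omega$ by
\[M(I;b)=\begin{cases}M(I;\sigma_{x_b})&\textrm{if }b\in J,\\[2pt]
\sum_{q\in Q}v_q(w)M(I;\sigma_q)+\sum_t\beta_t(w)M(I;\gamma_t)&\textrm{if $b=k$ in case (b).}\end{cases}\]

If $x_i\neq x_i'$ for all $i\in J$, define $\theta_{x,x'}$ like $\theta_x$, except that $\tau_{x_i'}\mapsto1-X_i$. Expanding by the Magnus embedding, we find that for fixed $g\in F$
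\begin{equation}\label{diff}
\textrm{the coefficient of $X_I$ in $\theta_{x,x'}(g)$ is }\Delta_{I\cap J}M(I;g).
\end{equation}

\begin{prop}\label{reciprocity}
Suppose that $x_i\neq x_i'$ for all $i\in J$, and that all the points $x^S$ lie in one cell. Then $\Delta M(i_1\cdots i_k;i_0)$ is invariant under cyclic permutations of $(i_0,\ldots,i_k)$.
\end{prop}
\begin{proof}
Write $\theta=\theta_{x,x'}$. If $\theta(\tau_q)=1$, then $\theta(r_q)=1$. Otherwise $\theta(\tau_q)=1+a_qX_b$ for a letter $b$ and some $a_q\in\BF_3^\times$. Let $I$ be a nonempty word of length less than $k$ which avoids $b$. We claim that $X_I$ does not occur in $\theta(\sigma_q)$. If $I$ has odd length, this follows from Lemma \ref{basic}. If it has even length, then $2\leq|I|\leq k-2$. So $I$ meets $J$ and $M(I;\sigma_q)$ is a combination of minor functions, and the claim follows from \eqref{diff}. Thus $\theta(\sigma_q)\equiv1+Y_q$ modulo the ideal $(X_b)$, with $Y_q$ homogeneous of degree $k$ in the other letters. Since $\theta(\tau_q)^3=1$, we get
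\begin{equation}\label{relator}
\theta(r_q)=1+a_q[Y_q,X_b],\qquad\textrm{where }[Y,X]=YX-XY.
\end{equation}

So $\theta$ modulo the top degree $\BA_{k+1}$ factors through $G$. The obstruction to lifting it is a class in $H^2(G,\BA_{k+1})$. By Lemma \ref{basic} its invariant at $q\in Q$ is $\theta(r_q)-1$, and its invariants outside $3$ and $Q$ vanish.

It remains to consider $\lambda$. In case (a), \eqref{diff} gives $\theta(\gamma_t)\equiv1\bmod\BA_{k+1}$, so the invariant is zero. In case (b) it gives
\[\theta(\gamma_t)\equiv1+\kappa_w(\gamma_t)X_k+Y(\gamma_t)\bmod\BA_{k+1},\qquad Y(\gamma_t)=\sum_I\Delta M(I;\gamma_t)X_I,\]
where $I$ runs over the orderings of $J$. Hence $\theta\equiv1+\kappa_wX_k+Y$ on $G_{K_\lambda}$, with $Y$ an additive homomorphism. The obstruction is the cocycle $\kappa_w(g)X_kY(g')+Y(g)\kappa_w(g')X_k$. Its invariant is $[\langle Y,w\rangle_\lambda,X_k]$.

The invariants add up to zero. Collecting the places that belong to each letter, we obtain
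\[\sum_{b=0}^k\sum_I\Delta M(I;b)\,[X_I,X_b]=0.\]
The coefficient of $X_{i_0}\cdots X_{i_k}$ gives $\Delta M(i_0\cdots i_{k-1};i_k)=\Delta M(i_1\cdots i_k;i_0)$.
\end{proof}

\subsection{Equidistribution on cells}
Let $h$ be a bilinear form on the span of $X_0,\ldots,X_k$, and put $h^-(X,X')=h(X,X')-h(X',X)$. Write $\first$ and $\last$ for the linear maps that send a nonconstant monomial to its first and last letter. Define a function $\Omega\to\BF_3$ by
\[\Phi_h=\sum_{b=0}^k\sum_Ih(\last(X_I),X_b)\,M(I;b),\]
where $I$ runs over the orderings of the letters other than $b$.

\begin{thm}\label{equi}
Assume that $0$ dominates the other indices in $J$ and, in case (b), the prime factors of $w$. Assume also that
\begin{equation}\label{nondeg}
h^-(X_a-X_0,X_b-X_0)\neq0\quad\textrm{for some letters }a,b.
\end{equation}
Then $\BE_{x\in\Omega}\,\one_C(x)\,\omega^{\Phi_h(x)}$ is negligible for every cell $C$.
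\end{thm}

We need three lemmas. Let $\ell$ be the linear form on $\BA_{k+1}$ given by
\[\ell(X_{i_0}\cdots X_{i_k})=h(X_{i_0},X_{i_1})+\cdots+h(X_{i_{k-1}},X_{i_k})+h(X_{i_k},X_{i_0}).\]
It is invariant under cyclic permutations of the letters.

\begin{lem}\label{Lie}
Under \eqref{nondeg} there is an iterated bracket $\Lambda$, containing each of $X_1,\ldots,X_k$ once, such that $\ell(\Lambda X_0)\neq0$.
\end{lem}
\begin{proof}
Put $h_{ab}=h^-(X_a-X_0,X_b-X_0)$ for $1\leq a,b\leq k$. If $k=2$, then $\ell([X_1,X_2]X_0)=h_{12}\neq0$.

Let $k\geq4$. There are distinct $a,a',b$ with $h_{ab}\neq h_{a'b}$. Otherwise $h_{ab}=c_b$ for all $a\neq b$ and some constants $c_b$. Antisymmetry would give $c_a=-c_b$ for all $a\neq b$, and so all $c_b$ would vanish.

Let $Y$ be obtained from $[X_a,X_{a'}]$ by applying $[X_i,\cdot]$ for each of the $k-3$ letters $i\notin\{0,a,a',b\}$. The coefficients of a bracket add up to zero, so each application preserves $\last$ and changes the sign of $\first$. As $k-3$ is odd, $\first(Y)=\last(Y)=X_{a'}-X_a$. Take $\Lambda=[X_b,Y]$ and $Y'=[X_0,X_b]$. By cyclic invariance, $\ell(\Lambda X_0)=\ell(YY')$. Adjacent letters inside $Y$ contribute nothing to $\ell(YY')$, because the coefficients of $Y'$ add up to zero, and vice versa. Hence
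\begin{align*}
\ell(\Lambda X_0)&=h(\last(Y),\first(Y'))+h(\last(Y'),\first(Y))\\
&=h^-(X_a-X_{a'},X_b-X_0)=h_{ab}-h_{a'b}\neq0.\qedhere
\end{align*}
\end{proof}

The next lemma is the box norm inequality, with side conditions carried along. For a complex function $\varphi$ we write $\varphi^S$ for $\varphi(x^S)$ if $|S|$ is even, and for its conjugate if $|S|$ is odd.

\begin{lem}\label{CS}
Let $\varphi,b_1,\ldots,b_l$ be complex functions on a product of $l$ finite sets, where $|b_i|\leq1$ and $b_i$ is independent of $x_i$. Let $u$ run over finitely many $\BF_3$-valued functions, each depending only on the coordinates in a nonempty set $J_u$. Then
\[\Big|\BE_x\,\varphi\prod_ib_i\prod_u\one_{u=0}\Big|^{2^l}\leq\BE_{x,x'}\prod_u\one_{\Delta_{J_u}u=0}\prod_{S}\varphi^S.\]
\end{lem}
\begin{proof}
Put $[i]=\{1,\ldots,i\}$, $u_i=\Delta_{J_u\cap[i]}u$ and
\[A_i=\BE_{x,x'}\prod_u\one_{u_i=0}\prod_{S\subset[i]}(\varphi\, b_{i+1}\cdots b_l)^S.\]
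It suffices to show $|A_{i-1}|^2\leq A_i$. In $A_{i-1}$, the factors coming from $b_i$ are independent of $x_i$. So is the product $P$ of the indicators with $i\notin J_u$. Let $\mathbf u$ be the vector of the $u_{i-1}$ with $i\in J_u$, and let $\Psi=\prod_{S\subset[i-1]}(\varphi\, b_{i+1}\cdots b_l)^S$. By the Cauchy--Schwarz inequality,
\[|A_{i-1}|^2\leq\BE\,P\,\big|\BE_{x_i}\one_{\mathbf u=0}\Psi\big|^2\leq\BE\,P\sum_{\mathbf a}\big|\BE_{x_i}\one_{\mathbf u=\mathbf a}\Psi\big|^2.\]
Expanding the square and summing over $\mathbf a$ produces the condition $\mathbf u(x_i)=\mathbf u(x_i')$. So the right side is $A_i$.
\end{proof}

\begin{lem}\label{Cheb}
Let $H\supset K$ be Galois over $\BQ$, with $[H:K]$ a power of $3$ bounded in terms of $k$. Suppose that $H$ is ramified only at $3$ and at $O(L)$ primes dominated by the index $0$. Let $\psi$ be a class function on $\Gal(H/\BQ)$, bounded by $1$, with mean zero on the complement of $\Gal(H/K)$. Then the average of $\psi(\Frob_q)$ over the primes $q\equiv2\bmod3$ in the interval of the index $0$ is negligible.
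\end{lem}
\begin{proof}
By \cite[Theorem 3]{St}, a real simple zero of the zeta function of a Galois extension is a zero of the zeta function of a subextension of degree at most two. The degree $[H:K]$ is odd and $\zeta_K$ has no zero in $(0,1)$, so $\zeta_H$ has no Landau--Siegel zero.

Put $d=[H:\BQ]$ and $Z=d^d|\mathrm{disc}(H)|$. In the absence of such a zero, \cite[Theorem 1.1]{TZ} gives absolute constants $c_1,c_2>0$ with the following property. For $y\geq Z^{c_1}$, the number of primes up to $y$ with Frobenius in a conjugacy class $\mathcal C$ is
\[\frac{|\mathcal C|}d\,\mathrm{Li}(y)\left(1+O\left(\exp\Big(-\frac{c_2\log y}{\log Z}\Big)+\exp\Big(-\sqrt{c_2\log y/d}\Big)\right)\right).\]
Since $d$ is bounded, $\log Z$ is at most a constant times the sum of the logarithms of the ramified primes. At the endpoints $y$ of our interval we therefore have $\log y/\log Z\gg(\log N)^\delta/L$ and $\log y\geq(\log N)^\delta$. Passing to the short interval loses only a factor $O(\log N)$.
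\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Put $\Phi'=\sum_I\ell(X_IX_0)M(I;0)$, where $I$ runs over the orderings of $1,\ldots,k$. Under the hypotheses of Proposition \ref{reciprocity} we have $\Delta\Phi_h=\Delta\Phi'$. Pairs with $x_i=x_i'$ for some $i$ form a negligible proportion, and we discard them here and below. Lemma \ref{CS}, applied in all $l+1$ variables with $b_i=1$ and no side conditions, gives
\[\big|\BE_x\one_C\,\omega^{\Phi_h}\big|^{2^{l+1}}\leq\BE_{x,x'}\,\omega^{\Delta\Phi'}\prod_{S\subset J}\one_C(x^S)\]
up to a negligible error. For fixed $x'$, every factor with $S\neq\emptyset$ is independent of some $x_i$. So it suffices to show that
\[A=\BE_x\,\one_C\,\omega^{\Phi'}\,b_0\cdots b_l\]
is negligible whenever $|b_i|\leq1$ and $b_i$ is independent of $x_i$.

We absorb the conditions defining $C$ into the $b_i$, putting into $b_0$ all those in which $x_0$ does not occur. We also retain as side conditions the equations $M(I;\sigma_{x_0})=\textrm{const}$, where $I$ is a word in $1,\ldots,k$ of even length with $2\leq|I|\leq k-2$. These hold on $C$. Next we enlarge $\Omega_0$ to the set of all primes of $Q$ in its interval, extending $b_1,\ldots,b_l$ by zero. This changes $A$ by a bounded factor.

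Apply Lemma \ref{CS} in the variables $x_1,\ldots,x_l$ with $\varphi=b_0\,\omega^{\Phi'}$, and average over $x_0$ using H\"older's inequality. Let $\theta$ be $\theta_{x,x'}$ with $X_0$ set equal to $0$; it does not depend on $x_0$ or $x_0'$. By \eqref{diff} and Lemma \ref{basic}, the differenced side conditions say exactly that $\theta(\sigma_{x_0})-1$ is homogeneous of degree $k$. Put $\psi(1+Y)=\omega^{\ell(YX_0)}$ if $Y$ is homogeneous of degree $k$ (possibly zero), and $\psi=0$ elsewhere. Up to a negligible error we get
\[|A|^{2^l}\ll\BE_{x_1,x_1',\ldots,x_l,x_l'}\Big(\prod_{S\subset\{1,\ldots,l\}}|b_0(x^S)|\Big)\big|\BE_{x_0}\psi(\theta(\sigma_{x_0}))\big|.\]

Fix $x_1,x_1',\ldots,x_l,x_l'$ for which the product is nonzero. All the minor functions in which $x_0$ does not occur are then constant on the points $x^S$. The computation leading to \eqref{relator}, with $X_0=0$, shows that $\theta(r_q)=1$ for all $q$. So $\theta$ factors through $G$.

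The map $\theta$ turns the action of $c$ into the substitution $X_i\mapsto-X_i$. It therefore cuts out a field $H$ which is Galois over $\BQ$, with group $\theta(G)\rtimes\langle c\rangle$. This field has bounded degree and is ramified only at $3$, the $x_i$ and $x_i'$ with $i\geq1$, and in case (b) the primes dividing $w$. As $k$ is even, the elements $1+Y$ of $\theta(G)$ with $Y$ homogeneous of degree $k$ are central in $\Gal(H/\BQ)$. So $\phi\mapsto\psi(\phi^2)$ is a class function, and its value at $\Frob_{x_0}$ is $\psi(\theta(\sigma_{x_0}))$.

The group $\theta(G)$ contains $1+X_i$ for $1\leq i\leq k$; in case (b) this uses that $w$ is not a cube. Taking iterated commutators, we see that it contains $\gamma=1+\Lambda$, with $\Lambda$ as in Lemma \ref{Lie}. Now
\[\psi((\phi\gamma)^2)=\omega^{2\ell(\Lambda X_0)}\psi(\phi^2),\qquad\ell(\Lambda X_0)\neq0.\]
So the class function has mean zero on the complement of $\Gal(H/K)$. By Lemma \ref{Cheb} the average over $x_0$ is negligible.
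\end{proof}

\section{Twists by Several Primes}
\subsection{The pairings in terms of Milnor numbers}
Let $n$ lie in a box and put $D=3n^e$. By Lemma \ref{first}, an element of $\Sel_\lambda$ is given by its exponents at $3$, at the primes of $n_0$ and at the $x_i$. In this way we regard $\Sel_\lambda$ and $V$ as fixed vector spaces, in which the $V_\nu$ vary with $n$. We write $u(i)$ for the exponent of $u$ at $x_i$. For a set $J$ of indices, let $V(J)$ be $\BF_3^J$ modulo the constant vectors. The exponents define a map $V\to V(J)$.

Let $z=(z_a)$ be a vector over $R$, indexed by $\omega$, $3$ and the primes dividing $n$. Let $f:F\to T$ be the cocycle with $f(\tau_a)=z_a$ for these $a$, and with $f(\tau_a)=0$ for all other $a$. Put $y_a=\rho_D(\tau_a)-1\in\lambda R$. We have $y_q=\omega^e-1\equiv e\lambda\bmod\lambda^2$ for $q\mid n$, and $y_q=0$ for the other $q\in Q$. The numbers $y_\omega$ and $y_3$ do not depend on $n$. The homomorphism $g\mapsto\left(\begin{smallmatrix}\rho_D(g)&f(g)\\0&1\end{smallmatrix}\right)$ is obtained from the Magnus embedding by substituting $\left(\begin{smallmatrix}y_a&z_a\\0&0\end{smallmatrix}\right)$ for $X_a$. Hence
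\begin{equation}\label{Magnus}
f(g)=\sum_{s\geq1}\ \sum_{a_1,\ldots,a_s}\mu(a_1\cdots a_s;g)\,y_{a_1}\cdots y_{a_{s-1}}z_{a_s}.
\end{equation}
Words of length $s$ contribute multiples of $\lambda^{s-1}$.

For $q\mid n$ we have $\kappa_D(\sigma_q)=0$ by Lemma \ref{basic}, so $\rho_D(\sigma_q)=\rho_1(\sigma_q)$. The cocycle relation gives $f(r_q)=(1-\omega^e)\partial_q(f)$, where
\[\partial_q(f)=f(\sigma_q)-\frac{\rho_1(\sigma_q)-1}{\omega^e-1}\,z_q.\]

\begin{lem}\label{matrix}
The Selmer cocycles modulo $\lambda^\nu$ are the reductions of those $f$ for which
\begin{equation}\label{cond}
\partial_q(f)\equiv0\ \ (q\mid n),\qquad f(\gamma_t)\equiv f_\lambda(\gamma_t)\ \ (1\leq t\leq4)\pmod{\lambda^\nu}
\end{equation}
for some Kummer cocycle $f_\lambda$ at $\lambda$. If such an $f$ reduces to $\kappa_u$, and $w\in\Sel_\lambda$ represents an element of $V_\nu$, then
\begin{equation}\label{formula}
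B_\nu(u,w)=\sum_{q\mid n}v_q(w)\frac{\partial_q(f)}{\lambda^\nu}+\sum_{t=1}^4\beta_t(w)\frac{f(\gamma_t)-f_\lambda(\gamma_t)}{\lambda^\nu}\mod\lambda.
\end{equation}
\end{lem}
\begin{proof}
A Selmer cocycle is unramified outside $3n$ and, together with $\rho_D$, defines a homomorphism to a $3$-group. So it factors through $G$ and is the reduction of some $f$. The local cocycles $G_{K_q}\to T$ are given by the pairs of values on $\sigma_q,\tau_q$ with $\partial_q=0$. Hence \eqref{cond} expresses the local conditions at $3n$.

Conversely, \eqref{cond} gives $f(r_q)\equiv0\bmod\lambda^{\nu+1}$ for all $q\in Q$. So $f\bmod\lambda^{\nu+1}$ is a cocycle on $G$, it is Selmer modulo $\lambda^\nu$, and we may use it in \eqref{CT}. For $q\mid n$ choose $f_q$ with $f_q(\tau_q)=z_q$. Then $\lambda^{-\nu}(f-f_q)$ is the unramified character with value $\lambda^{-\nu}\partial_q(f)$ on $\sigma_q$. The places not dividing $3n$ contribute zero, and \eqref{formula} follows.
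\end{proof}

\begin{prop}\label{pairing}
Let $k\geq2$ be even, let $Z_1\supset\cdots\supset Z_{k-1}$ be subspaces of $V$, and let $\xi\in\wedge^2Z_{k-1}$. Let $J$ be a set of indices of the box, one of which, labelled $0$, dominates the others. Assume one of the following.
\begin{itemize}
\item[(a)] $|J|=k+1$, and $\xi$ has nonzero image in $\wedge^2V(J)$.
\item[(b)] $|J|=k$, and $\xi=u\wedge w$ with $u,w\in Z_{k-1}$. The image of $u$ in $V(J)$ is nonzero, and $w$ is represented by a positive integer, not a cube, whose prime factors divide $3n_0$ and are dominated by $0$.
\end{itemize}
Then the average over the box of $\one_{V_1=Z_1,\ldots,V_{k-1}=Z_{k-1}}\,\omega^{B_{k-1}(\xi)}$ is negligible.
\end{prop}
\begin{proof}
Freeze the $x_i$ with $i\notin J$. We are in the corresponding case of \S\ref{boxes}, and it suffices to bound the contribution of each cell $C$. The values $\kappa_{x_i}(\gamma_t)=\mu(x_i;\gamma_t)\bmod 3$ are constant on $C$. So the Kummer cocycles at $\lambda$ do not vary on $C$, and neither do the numbers $\beta_t(w)$ for a fixed exponent vector $w$.

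We claim that, for fixed $z$, the quantities $\partial_q(f)$ and $f(\gamma_t)$ are constant on $C$ modulo $\lambda^{k-1}$. By \eqref{Magnus} they involve only words of length at most $k-1$. In case (a) all the resulting Milnor numbers are minor. In case (b) the only exceptions are the $\mu(I;\sigma_{x_i})$ where $i\in J$ and $I$ is an ordering of the other $k-1$ varying primes. These vanish by Lemma \ref{basic}, and the claim follows.

By Lemma \ref{matrix}, the spaces $V_1,\ldots,V_{k-1}$ are therefore constant on $C$. We may assume that they equal $Z_1,\ldots,Z_{k-1}$. Write $\xi=\sum u\wedge w$ with fixed exponent vectors $u,w$ representing elements of $Z_{k-1}$; in case (b) use the given single term. For each $u$ we can choose one vector $z$ lifting $u$, and one $f_\lambda$, so that \eqref{cond} holds with $\nu=k-1$ at every point of $C$.

Now insert \eqref{Magnus} in \eqref{formula}. Only words of length at most $k$ matter, and the minor terms are constant on $C$. In case (a) the remaining terms are the $\mu(I;\sigma_{x_b})$ where $b\in J$ and $I$ is an ordering of the other $k$ varying primes. In case (b) the formula involves only the $\gamma_t$ and the $\sigma_q$ with $q\mid n_0$, and the remaining terms are those in which $I$ is an ordering of the $k$ varying primes. In each such term the product of the $y_a$ is $(e\lambda)^{k-1}$ modulo $\lambda^k$, and $z_{x_a}\equiv u(a)\bmod\lambda$. Since $e^{k-1}=e$ in $\BF_3$, we obtain
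\[B_{k-1}(\xi)=\textrm{const}+\Phi_h\quad\textrm{on }C.\]
In case (a), $h(X_a,X_b)=e\sum u(a)w(b)$. In case (b), $h(X_a,X_k)=e\,u(a)$ for $a\in J$, and $h$ vanishes on all other pairs of letters.

In case (a), the condition \eqref{nondeg} says that $\xi$ has nonzero image in $\wedge^2V(J)$. In case (b), $h^-(X_a-X_0,X_k-X_0)=e(u(a)-u(0))$ is nonzero for some $a\in J$. So Theorem \ref{equi} applies.
\end{proof}

\subsection{A fixed number of primes}
Let $\varrho$ be the density of $\CP$ among all primes.

\begin{proof}[Proof of Theorem \ref{law}]
By Landau's theorem for primes in progressions, $\CN_r$ has asymptotically $\varrho^rNL^{r-1}/((r-1)!\log N)$ elements up to $N$. Write them as $p_1\cdots p_r$ with $p_1<\cdots<p_r$. The same count shows that the numbers $(\log\log p_i)/L$ with $i<r$ are asymptotically distributed as $r-1$ independent uniform points of $[0,1]$, put in increasing order. Also $(\log\log p_r)/L\to1$. So, outside a proportion $O_r(\delta)+o(1)$, we have
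\[\log p_1\geq(\log N)^{2\delta},\qquad\log p_{i+1}\geq(\log N)^{2\delta}\log p_i\quad(i<r).\]
Each such $n$ lies in a box with $n_0=1$, in which every index dominates $3$ and all smaller indices. These boxes are disjoint and lie below $N\exp(r/\log N)$. Their union thus differs from $\CN_r\cap[1,N]$ by a proportion $O_r(\delta)+o(1)$. As $\delta$ is arbitrary, it suffices to prove the law in each box, with a uniform error $o(1)$.

Let $k\leq2j$ be even and positive, fix $Z_1\supset\cdots\supset Z_{k-1}$, and let $0\neq\xi\in\wedge^2Z_{k-1}$. Let $J_0$ be the set of all $r$ indices. The kernel of $V\to V(J_0)$ is generated by $3$. If $\xi$ has nonzero image in $\wedge^2V(J_0)$, then it has nonzero image in $\wedge^2V(J)$ for some set $J$ of three indices. Since $k+1\leq r$, we can enlarge $J$ so that Proposition \ref{pairing}(a) applies. Otherwise $3\in Z_{k-1}$ and $\xi=u\wedge3$, where $u\in Z_{k-1}$ has nonzero image in $V(J_0)$. Then Proposition \ref{pairing}(b) applies to any $k$ indices on which $u$ is not constant.

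By Fourier inversion, on the event $V_1=Z_1,\ldots,V_{k-1}=Z_{k-1}$ all alternating forms on $Z_{k-1}$ occur as $B_{k-1}$ with the same probability, up to a negligible error. The kernel of $B_{k-1}$ is $V_k=V_{k+1}$. So $(\dim V_{2i+1})_{0\leq i\leq j}$ converges in law to the kernel chain with $d_0=r$. Since $E_D(\BQ)[3]=0$, we have $\Sel_{3^{j+1}}(E_D/\BQ)=\CS^+[3^{j+1}]$. By Lemma \ref{structure}, this group has $\dim V_{2i+1}$ cyclic factors of order greater than $3^i$, for $0\leq i\leq j$.

Finally, let $A$ be a Haar-random alternating $r\times r$ matrix over $\BZ_3$, and let $d_i$ be the number of its elementary divisors that are divisible by $3^i$. After splitting off a maximal unimodular block, what remains is $3$ times a Haar-random alternating matrix of size $d_1$. So $(d_i)$ is the kernel chain with $d_0=r$. The kernel of $3A$ on $(\BZ/3^{j+1}\BZ)^r$ has $d_i$ cyclic factors of order greater than $3^i$, for $0\leq i\leq j$. The two laws agree.
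\end{proof}

\subsection{Cube sums of form $3n$ and $3n^2$}
\begin{proof}[Proof of Theorem \ref{main2}]
For $n\in\CN_r$, Lemmas \ref{first} and \ref{structure} give $s(3n^e)\equiv r\bmod2$ and $s(3n^e)\leq\dim V_{2j+1}$. The first two assertions follow from the preceding proof and Lemma \ref{chain}.

For the third assertion, note that $r$ is odd exactly when $n\equiv2\bmod3$. So we must show that $s(3n^e)\leq1$ for almost all $n\in\CN$. The number of $n\in\CN$ up to $N$ is of order $N(\log N)^{\varrho-1}$. Define the \emph{height} of a short interval, and of the primes in it, to be $(\log\log y)/L$, where $y$ is its upper endpoint.

For bounded nonnegative multiplicative functions $g$ one has the standard estimate \cite[Chapter 0]{HT}
\[\sum_{n\leq N}g(n)\ll\frac N{\log N}\exp\Big(\sum_{p\leq N}\frac{g(p)}p\Big),\]
where $g$ is supported on squarefree integers and only its values at primes need to be bounded. Apply it with $g$ supported on $\CN$, with $g(p)$ slightly above or below $1$ in one range of heights and equal to $1$ on the rest of $\CP$. It follows that almost every $n\in\CN$ up to $N$ has $(\varrho/10+o(1))L$ prime factors in each of the ten ranges of heights separated by the points $\frac1{10},\ldots,\frac9{10}$. Moreover, only $O(NL/\log N)$ integers up to $N$ have two prime factors in one short interval of height greater than $\frac1{10}$.

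So almost every $n$ lies in a box with $\delta=\frac1{20}$, where $n_0$ is the product of the prime factors of height at most $\frac1{10}$, and where the above counts hold. These boxes are disjoint and contained in $\CN\cap[1,2N]$. It suffices to show that $s(3n^e)\leq1$ with probability $1-o(1)$, uniformly in such a box. Let $J_1$ and $J_2$ be the sets of indices of height at most $\frac7{10}$ and at most $\frac8{10}$. Fix an index $i_*$ of height greater than $\frac9{10}$.

We first show that $V_2\to V(J_2)$ is injective with probability $1-o(1)$. A nonzero element of the kernel of $V\to V(J_2)$ is represented by a nonzero exponent vector $w$ which vanishes on $J_2$. There are $3^{(3\varrho/10+o(1))L}$ such vectors. The probability that $w\in V_2$ is at most the average of $\BE\,\omega^{B_1(u,w)}$ over the exponent vectors $u$ supported on $J_1$.

Suppose that $u(a)\neq u(b)$ for some $a,b\in J_1$, say with $u(a)\neq0$. If $w(i)\neq0$ for some index $i\notin J_2$, then Proposition \ref{pairing}(a) applies with $k=2$ and $J=\{i,a,b\}$. Otherwise $w$ is supported on the primes of $3n_0$, and Proposition \ref{pairing}(b) applies with $J=\{i_*,a\}$. In both cases the term of $u$ is negligible. So, up to a negligible error, $w\in V_2$ has probability at most $3^{1-|J_1|}=3^{-(6\varrho/10+o(1))L}$. Summing over $w$ proves the claim.

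Now let $k\geq4$ be fixed and even. Let $Z_1\supset\cdots\supset Z_{k-1}$ be subspaces such that $Z_2$ injects into $V(J_2)$. A nonzero $\xi\in\wedge^2Z_{k-1}$ has nonzero image in $\wedge^2V(J)$ for some three indices $J\subset J_2$. After adding $i_*$ and $k-3$ further indices of $J_2$, we can apply Proposition \ref{pairing}(a). There are only $\exp(L^{O(1)})$ choices of the $Z_\nu$ and of $\xi$. By Fourier inversion, for fixed $j$ the sequence $\dim V_3,\dim V_5,\ldots,\dim V_{2j+3}$ therefore follows the kernel chain, up to an error $o(1)$ in total variation. By Lemma \ref{chain}, the probability that $s(3n^e)\geq2$ is at most $2\cdot3^{-j}+o(1)$. Since $j$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
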